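# Isospectral deformations of the Bazhanov–Stroganov model from operator-valued theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known isospectral deformations of the Bazhanov–Stroganov (BS) chain express the $N$-th powers of its Weyl operators through theta functions. We do the same for the operators themselves. In the eigenbasis of the integrals of motion, every matrix element of a local Weyl operator is a constant times a single quotient of two theta functions. The transfer matrix built from these matrices does not depend on the deformation parameters. The result holds for all $N\ge2$, for generic smooth and generic rational spectral curves, and for any number of layers, that is, for the 3D Zamolodchikov–Bazhanov–Baxter (ZBB) model. For chiral Potts rapidities it becomes an operator version of Hirota's soliton formula.

## Introduction

Our purpose is to determine how the local operators of the BS chain, and not only their centres, move under an isospectral deformation.

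At an $N$-th root of unity the $N$-th powers of Weyl operators are numbers. They form a classical integrable system which serves as a background for the quantum one [3]. Von Gehlen, Pakuliak and Sergeev [1] applied this idea to the BS chain [2], viewed as a two-layer ZBB model. Their main result places a chain of length $Q$ with chiral Potts rapidities in a $(Q-1)$-parameter isospectral family, whose centres are ratios of soliton $\tau$-functions. They also intertwine members which differ by one Bäcklund step. The relativistic Toda chain was treated in [4]. For the ZBB model, Sergeev obtained a functional equation for the spectrum and the corresponding isospectral deformations [5–7].

Much more is now known about an individual BS chain. Its functional relations hold for general parameters [8], and its variables have been separated [9, 10]. Grosjean, Maillet and Niccoli [11] wrote its form factors, for odd $N$, as determinants or sums of determinants. Factorized spin form factors exist in the Ising and superintegrable cases [12, 13]. For many-layer models with fixed side boundaries, a relation governing the spectrum was recently proved in [14]. To our knowledge, the dependence of the form factors on the background has not been found in closed form for general $N$, even for two layers.

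We find it for any number of layers. Let $z$ be the parameter of the isospectral family and $\mathbf o$ a local Weyl operator. Its centre and its matrix elements between eigenstates $t,t'$ are
$$
\mathbf o^N=\mathrm{const}\cdot\frac{\theta(z+\alpha+\beta)}{\theta(z+\alpha)},\qquad
\mathbf o_{tt'}=c_{tt'}\,\frac{\theta(z+\alpha+\beta/N+\delta_t-\delta_{t'})}{\theta(z+\alpha)} .
$$
The first formula is the known one, and the second is our result. The numbers $c_{tt'}$ do not depend on $z$, and $\delta_t$ is an Abel sum over the zeros of a solution of Baxter's equation. One generic member of the family therefore determines the form factors and eigenvectors of all the others explicitly.

We use Sergeev's linear problem [5–7], its classical theta-function solution [15, 16], product vectors of the kind used for Baxter's $Q$-operator [2, 8], and a theorem of Atkinson on operator determinants [17]. The regularization in section 3.2 is a form of the spider move of [18]. The expectation that eigenspaces form degree zero line bundles on a Jacobian comes from the characteristic $p$ picture of Bezrukavnikov and Braverman [19].

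Section 1 introduces the models. Section 2 describes the classical background and defines $\delta_t$. Section 3 opens with the main result and proves it in three subsections. Section 4 concludes, and the appendix shows that our hypothesis holds generically.

## 1. The layered chain and the BS model

### 1.1 Linear problem and integrals of motion

Fix $N,M,Q\ge2$ and a primitive $N$-th root of unity $\omega$. Put $m=MQ$ and $g=(M-1)(Q-1)$. A plaquette of $\mathbb Z^2$ is labelled by its lower left corner $s=(i,k)$, where $i$ is the column (layer) and $k$ is the row. Each plaquette, taken modulo $Me_1$ and $Qe_2$, carries a number $\kappa_s\neq0$ and an irreducible pair of invertible operators on its own copy of $\mathbb C^N$:
$$
\mathbf u_s\mathbf w_s=\omega\,\mathbf w_s\mathbf u_s,\qquad \mathbf v_s=\kappa_s\mathbf u_s\mathbf w_s .\tag{1}
$$
The centres are $U_s=\mathbf u_s^N$, $W_s=\mathbf w_s^N$ and $V_s=\mathbf v_s^N=(-1)^{N-1}\kappa_s^NU_sW_s$. They determine the representation on $\mathcal H=(\mathbb C^N)^{\otimes m}$ up to equivalence.

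The linear problem consists of the forms
$$
\ell_s(\varphi)=\varphi_s-\mathbf u_s\varphi_{s+e_1}-\mathbf w_s\varphi_{s+e_2}-\mathbf v_s\varphi_{s+e_1+e_2},\tag{2}
$$
where $\varphi_{n+Me_1}=x\varphi_n$ and $\varphi_{n+Qe_2}=y\varphi_n$. On the fundamental domain $0\le i<M$, $0\le k<Q$, they give an $m\times m$ matrix $\ell(x,y)$. Entries of different rows commute, so there is an operator determinant
$$
\mathbf J(x,y)=\operatorname{Det}\ell(x,y)=\sum_{a=0}^{Q}\sum_{b=0}^{M}x^ay^b\,\mathbf J_{ab},\qquad \mathbf J_{00}=1 .\tag{3}
$$
A term of $\mathbf J_{ab}$ is a permutation of $\mathbb Z_M\times\mathbb Z_Q$ with steps $0,e_1,e_2,e_1+e_2$. It moves $a$ points of every column to the right and $b$ points of every row upwards. Thus $\mathbf J_{ab}$ has degree $a$ in the $\mathbf u$'s of each column and degree $b$ in the $\mathbf w$'s of each row.

Let $\mathsf U$ be the product of the $\mathbf u_s$ in the last row and $\mathsf W$ the product of the $\mathbf w_s$ in the last column, rescaled so that $\mathsf U^N=\mathsf W^N=1$. Then $\mathsf U\mathsf W=\omega\mathsf W\mathsf U$, and entry by entry
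$$
\mathsf U\,\ell(x,y)\,\mathsf U^{-1}=\ell(x,\omega y),\qquad \mathsf W^{-1}\ell(x,y)\,\mathsf W=\ell(\omega x,y).\tag{4}
$$
Write $\mathcal H=\mathbb C^N\otimes\mathcal H'$, with $\mathsf U,\mathsf W$ acting on the first factor by fixed matrices. By (4),
$$
\mathbf J(x,y)=\sum_{a,b}(x\mathsf U)^a(y\mathsf W)^b\otimes\mathbf t_{ab}.\tag{5}
$$
We use the known theorem that **the operators $\mathbf t_{ab}$ commute** ([5, 7]; see also [18]). A joint eigenvalue is written $t=(t_{ab})$. Its *Baxter matrix* is the $N\times N$ matrix
$$\mathsf B_t(x,y)=\sum_{a,b}t_{ab}(x\mathsf U)^a(y\mathsf W)^b .$$

By a *local operator* $\mathbf o$ we mean one of $\mathbf u_s^{\pm1},\mathbf w_s^{\pm1}$. It factorizes as $\mathsf o\otimes\bar{\mathbf o}$. Here $\mathsf o=\mathsf U^{\pm1}$ for $\mathbf u_s^{\pm1}$ in the last column, $\mathsf o=\mathsf W^{\pm1}$ for $\mathbf w_s^{\pm1}$ in the last row, and $\mathsf o=1$ otherwise. When the joint spectrum is simple, with eigenvectors $\psi_t\in\mathcal H'$, the form factors are defined by $\bar{\mathbf o}\,\psi_{t'}=\sum_t\mathbf o_{tt'}\psi_t$.

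### 1.2 Bazhanov–Stroganov model

Let $M=2$. Mark the quantities of column 1 by a tilde and put $\mathbf z=\mathbf w\tilde{\mathbf w}^{-1}$. In row $k$ the forms (2) read $G_k\varphi_k-G_k'\varphi_{k+1}$, with $2\times2$ matrices $G_k,G'_k$. The coefficient of $y$ in (3) is therefore
$$-\operatorname{tr}\prod_k\operatorname{adj}(G_k)G'_k=-\mathbf T(x)\prod_k\tilde{\mathbf w}_k,$$
where
$$
\mathbf T(x)=\operatorname{tr}\prod_{k=0}^{Q-1}
\begin{pmatrix}\mathbf z+x\tilde\kappa\,\mathbf u\tilde{\mathbf u}&\mathbf u(1+\kappa\mathbf z)\\ x\tilde{\mathbf u}(\mathbf z+\tilde\kappa)&1+x\kappa\,\mathbf u\tilde{\mathbf u}\mathbf z\end{pmatrix}_{\!k}.\tag{6}
$$
After constant rescalings of $\mathbf u,\mathbf w,\kappa$, this is the BS transfer matrix of [1] with the sites numbered backwards. The products $\mathbf u_k\tilde{\mathbf u}_k$ commute with all entries. Fixing their values leaves the usual space of dimension $N^Q$, on which $\mathbf u_k$ and $\mathbf z_k$ are multiples of the spin operators $\mathbf X_k$ and $\mathbf Z_k$.

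### 1.3 Operator determinants and the functional equation

The determinant of the $N\times N$ matrix $\ell_s(\varphi)$ is invariant under $\mathbf u_s\to\omega\mathbf u_s$ and under $\mathbf w_s\to\omega\mathbf w_s$. It therefore contains only the pure powers $\Phi_n=\varphi_n^N$:
$$
\det\ell_s(\varphi)=L_s(\Phi):=\Phi_s-U_s\Phi_{s+e_1}-W_s\Phi_{s+e_2}-V_s\Phi_{s+e_1+e_2}.\tag{7}
$$
Let $L(X,Y)$ be the matrix of these classical forms, with $X=x^N$ and $Y=y^N$. Put $F(X,Y)=\det L$.

Part (ii) of the next statement is Sergeev's functional equation [5, 6]. We give a proof because we also need the minors.

**Proposition 1.** *(i) If $\Delta$ is a minor of $\ell$ and $\Delta^{\rm cl}$ is the same minor of $L$, then*
$$\det\nolimits_{\mathcal H}\Delta=(\Delta^{\rm cl})^{N^{m-1}}.\tag{8}$$
*(ii) Every joint eigenvalue satisfies*
$$\det\mathsf B_t(x,y)=F(x^N,y^N),\qquad t_{00}=1.\tag{9}$$
*The map $t\mapsto\det\mathsf B_t$ is finite.*

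*Proof.* (i) Consider an $r\times r$ array of arbitrary $N\times N$ matrices $G_{sn}$, with row $s$ acting on the $s$-th tensor factor. Atkinson's theorem [17, chapter 8] states that $\operatorname{Det}G$ is singular if and only if some $\varphi\ne0$ makes all the matrices $\sum_nG_{sn}\varphi_n$ singular.

So $\det\operatorname{Det}G$ has the same zero set as the resultant of the $r$ forms $\det\sum_nG_{sn}\varphi_n$. This set is irreducible, because it is the image of the vector bundle defined by $\sum_n\varphi_nG_{sn}e_s=0$ over the space of $([\varphi],[e_1],\dots,[e_r])$. Both polynomials have degree $rN^r$ and equal 1 at $G_{sn}=\delta_{sn}$, so they coincide. The resultant of the forms $\sum_nL_{sn}\varphi_n^N$ is the $N^{r-1}$-th power of $\det(L_{sn})$. This gives (8).

(ii) By (8), the product of the $N^{m-1}$ polynomials $\det\mathsf B_t$, counted with multiplicity, is $F^{N^{m-1}}$. Each is a polynomial in $X,Y$ with constant term 1 and bidegree at most $(Q,M)$. If $F$ is irreducible of bidegree $(Q,M)$, each of them must equal $F$. Such chains exist by section 2.2 and are therefore dense. Continuity gives (9) for all chains.

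Finally, let $t_{00}$ vary too. The map $t\mapsto\det\mathsf B_t$ is homogeneous. It vanishes only at $t=0$, since a vertex $(a,b)$ of the Newton polygon of $t$ contributes the term $\pm t_{ab}^NX^aY^b$. Hence it is finite. $\square$

We call $F$, or its curve, **non-degenerate** if the system (9) for the unknowns $t_{ab}$, $(a,b)\ne(0,0)$, has non-zero Jacobian at each of its solutions.

## 2. Classical background and Baxter equation

### 2.1 Spectral curves and theta functions

Take a compact Riemann surface with $2M+2Q$ distinct *marked points* $A_i,A_i'$ ($i\in\mathbb Z_M$) and $B_k,B_k'$ ($k\in\mathbb Z_Q$). Let $X$ and $Y$ be functions on it with divisors $\sum(A_i-A'_i)$ and $\sum(B_k-B'_k)$. Assume that $(X,Y)$ maps it birationally onto a curve $C\subset\mathbb P^1\times\mathbb P^1$ of one of two types.

**(a)** $C$ is smooth, and hence has genus $g$. Then $\theta$ is its Riemann theta function, $E$ its prime form and $\mathfrak a$ its Abel map.

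**(b)** $C$ is rational with $g$ nodes in $(\mathbb C^*)^2$, whose preimages are $P_j,P'_j$. Choose a coordinate in which all distinguished points are finite. Put $E(p,p')=p-p'$, $\mathfrak a_j(p)=\log\frac{P_j-p}{P'_j-p}$, $f_j=e^{z_j}$ and
$$
\theta(z)=\sum_{I\subset\{1,\dots,g\}}d_I\prod_{j\in I}f_j,\qquad
d_I=\prod_{\substack{j<l\\ j,l\in I}}\frac{(P_j-P_l)(P'_j-P'_l)}{(P_j-P'_l)(P'_j-P_l)}.\tag{10}
$$
This is the function $H$ of [1], up to a rescaling of each $f_j$.

Inside $\theta$, a point or divisor stands for its Abel image. We lift the marked points so that
$$
\sum_i\mathfrak a(A_i-A'_i)=\sum_k\mathfrak a(B_k-B'_k)=0\quad\text{in }\mathbb C^g .\tag{11}
$$
For a divisor $\mathfrak e=\sum\mu_\xi\,\xi$ of degree zero, put $E(p,\mathfrak e)=\prod E(p,\xi)^{\mu_\xi}$. We scale $X$ and $Y$ so that $X=E(p,\operatorname{div}X)$ and $Y=E(p,\operatorname{div}Y)$.

Three standard properties will be needed.

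**(T1)** For generic $z$, the function $\theta(z+p)$ has $g$ simple zeros $D(z)$, which avoid any prescribed finite set. Fix a divisor $\mathfrak e$ away from the nodes. Consider rational functions on $C$ that are regular at the nodes and have divisor $\ge\mathfrak e-D(z)$. For generic $z$ they all vanish if $\deg\mathfrak e>0$. If $\deg\mathfrak e=0$, they are the multiples of
$$\frac{\theta(z+p+\mathfrak e)}{\theta(z+p)}\,E(p,\mathfrak e).\tag{12}$$

**(T2)** For distinct marked points $p,p'$, the functions $\theta(z+p)$ and $\theta(z+p')$ do not vanish on a common hypersurface.

**(T3)** There is no hypersurface on which $\theta(z+p)=0$ for all $p$.

For type (a), (T1) is Riemann's theorem. Property (T2) holds because the theta divisor is irreducible and no non-zero translation preserves it [20].

For type (b), $h(p)=\theta(z+p)\prod_j(P'_j-p)$ is a polynomial of degree $g$. Substitution in (10) gives $h(P'_j)=\gamma_jf_jh(P_j)$ with non-zero constants $\gamma_j$. For generic $f$ these $g$ conditions are independent even on polynomials of degree less than $g$, as the limit $f\to0$ shows. This gives (T1). The polynomial (10) is affine in each $f_j$ and has $d_{\{j,l\}}\ne1$, so it is irreducible. This gives (T2).

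In both cases, a hypersurface violating (T3) would be invariant under the small translations $\mathfrak a(p-p')$, and these generate $\mathbb C^g$.

### 2.2 The isospectral family

For $n=(i,k)$ define divisors $\mathfrak d_n$ by
$$\mathfrak d_0=0,\qquad \mathfrak d_{n+e_1}-\mathfrak d_n=A_i-A'_i,\qquad \mathfrak d_{n+e_2}-\mathfrak d_n=B_k-B'_k .$$
Their Abel images $a_n$ are periodic by (11). The classical Baker–Akhiezer function
$$\Phi_n(p)=\theta(z+a_n+p)\,E(p,\mathfrak d_n)\tag{13}$$
has multipliers $X(p)$ and $Y(p)$.

Attach $\tau=\theta(z+a_n+A_i)$ to the link from $n$ to $n+e_1$, and $\tau=\theta(z+a_n+B_k)$ to the link from $n$ to $n+e_2$. Call $z$ *admissible* if no $\tau$ vanishes. For $s=(i,k)$ put
$$
\begin{aligned}
U_s&=\frac{\Phi_s}{\Phi_{s+e_1}}(B_k)=\frac{E(B_k,A'_i)}{E(B_k,A_i)}\,\frac{\theta(z+a_s+B_k)}{\theta(z+a_{s+e_1}+B_k)},\\
W_s&=\frac{\Phi_s}{\Phi_{s+e_2}}(A_i)=\frac{E(A_i,B'_k)}{E(A_i,B_k)}\,\frac{\theta(z+a_s+A_i)}{\theta(z+a_{s+e_2}+A_i)},\\
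\kappa_s^N&=(-1)^N\,\frac{E(A_i,B_k)E(A'_i,B'_k)}{E(A_i,B'_k)E(A'_i,B_k)} .
\end{aligned}\tag{14}
$$
The roots $\kappa_s$ are chosen once and for all. So are the normalizing factors of $\mathsf U$ and $\mathsf W$, whose $N$-th powers do not depend on $z$.

With these values, $L_s(\Phi)/\Phi_s$ vanishes at $A_i$ and $B_k$ and has no pole at $A'_i$. Its divisor is thus $\ge A_i+B_k-B'_k-D(z+a_s)$, and it is zero by (T1). Hence $F$ vanishes on $C$. By its bidegree and constant term, $F$ is the normalized equation of $C$ for every admissible $z$.

By Proposition 1 the joint spectrum moves continuously within a fixed finite set, so it does not depend on $z$.

The family of [1] is type (b) with $M=2$. Its points $Z,Z',Y,Y'$ are our $A,A',B,B'$, and its equations for $P_j,P'_j$ say that $X$ and $Y$ take equal values at these two points. (We follow the labelling in sections 4.3 and 4.4 of [1].)

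Type (a) contains the generic chain, up to periodic rescalings of the $\varphi_n$, which leave $\mathbf J$ unchanged. This is the classical inverse spectral theorem [15, 16], and our proofs do not use it.

**Proposition 2.** *If $F$ is non-degenerate, the joint spectrum of the $\mathbf t_{ab}$ is simple. Generic curves of type (a) and generic curves of type (b) are non-degenerate.*

The proof is in the appendix. From now on $C$ is non-degenerate.

### 2.3 Abel sums of the Baxter zeros

Let $\widetilde C\subset\mathbb P^1\times\mathbb P^1$ be the curve $F(x^N,y^N)=0$. It covers $C$ with group $\mathbb Z_N^2$ and has ramification index $N$ over the marked points. It is smooth except for nodes over the nodes of $C$. It is irreducible, because the stabilizers of the points over $A_i$ and $B_k$ generate $\mathbb Z_N^2$.

For each eigenvalue $t$, the matrix $\mathsf B_t$ has corank one everywhere on $\widetilde C$. (At infinity we divide it by $x^Q$ or $y^M$.) At smooth points this follows from (9). If the corank were larger at a node, all the polynomials $\partial\det\mathsf B_t/\partial t_{ab}$ would vanish there. By non-degeneracy their span contains $X$, which does not vanish there.

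Let $\chi_t$ solve Baxter's equation $\mathsf B_t\chi_t=0$. Let $\chi^*$ be the left null vector of the Baxter matrix of one fixed eigenvalue. Locally we take these vectors regular and non-zero. Define
$$
q_t=\chi^*\,\mathsf O(x,y)\,\chi_t,\qquad \mathsf O(x,y)=\sum_{a,b=0}^{N-1}o_{ab}(x\mathsf U)^a(y\mathsf W)^b ,\tag{15}
$$
with generic constants $o_{ab}$. The monomials span all matrices when $x,y\neq0,\infty$, so no $q_t$ vanishes identically or at a node.

Both $\mathsf B_t$ and $\mathsf O$ obey (4), so the zero divisor of $q_t$ is $\mathbb Z_N^2$-invariant. It is the pull-back of a divisor $\mathfrak b_t$ on $C$ whose coefficients lie in $\frac1N\mathbb Z$ at the marked points and in $\mathbb Z$ elsewhere.

The degree of $\mathfrak b_t$ is independent of $t$. Indeed, the dual of the line bundle $\ker\mathsf B_t$ is the cokernel of $\mathsf B_t^{T}:\mathcal O(-Q,-M)^N\to\mathcal O^N$, so its Euler characteristic is fixed.

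Using the lifts (11) for the marked points and arbitrary lifts for the other points, set
$$\delta_t=\mathfrak a(\mathfrak b_t)\in\mathbb C^g.\tag{16}$$
These vectors are computed from $N\times N$ matrices and do not involve $z$.

## 3. Main result: operator form of the isospectral transform

To each local operator we attach two lattice points and a marked point:
$$
(n,n',p_{\mathbf o})=(s,\,s+e_1,\,B_k)\ \text{ for }\mathbf u_s,\qquad (n,n',p_{\mathbf o})=(s,\,s+e_2,\,A_i)\ \text{ for }\mathbf w_s .
$$
For the inverse operators, exchange $n$ and $n'$. Put $\alpha=a_{n'}+\mathfrak a(p_{\mathbf o})$ and $\beta=a_n-a_{n'}$. By (14), $\mathbf o^N$ is a constant times $\theta(z+\alpha+\beta)/\theta(z+\alpha)$.

**Proposition 3.** *Let $N,M,Q\ge2$, and let $C$ be a non-degenerate curve of type (a) or (b). There are numbers $c^{\mathbf o}_{tt'}$, independent of $z$, with the following property. For every admissible $z$ the eigenvectors of the chain (14) can be normalized so that*
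$$
\boxed{\;\mathbf o_{tt'}(z)=c^{\mathbf o}_{tt'}\;\frac{\theta(z+\alpha+\beta/N+\delta_t-\delta_{t'})}{\theta(z+\alpha)}\;}\tag{17}
$$
*for all local operators $\mathbf o$ and all eigenvalues $t,t'$ simultaneously. Thus the operators defined by (17) satisfy the Weyl relations and have the centres (14), while their determinant $\mathbf J(x,y)$ is independent of $z$.*

For type (b), the point $f=0$ is the undeformed chain. When $M=2$ it is the BS chain with chiral Potts rapidities. Define conserved operators by
$$\mathbf K_j\psi_t=e^{\delta_{t,j}}\psi_t,\qquad \mathbf K_I=\prod_{j\in I}\mathbf K_j .$$
Letting $f\to0$ in (17) identifies the constants with the undeformed form factors. Inserting (10) then gives the following.

**Proposition 4.** *For a non-degenerate curve of type (b), the deformed chain is realized on the space of the undeformed one by*
$$
\mathbf o(f)=\frac{\displaystyle\sum_I d_I\Big(\prod_{j\in I}f_je^{\alpha_j+\beta_j/N}\Big)\,\mathbf K_I\,\mathbf o(0)\,\mathbf K_I^{-1}}{\displaystyle\sum_I d_I\prod_{j\in I}f_je^{\alpha_j}} .\tag{18}
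$$
*For $M=2$, substituting (18) into (6) gives the undeformed transfer matrix itself.*

The $N$-th powers of (18) are the centres of the family of [1].

A consequence of (17) which needs no normalization of eigenvectors is
$$
\mathbf o_{tt'}\,(\mathbf o^{-1})_{t't}=\mathrm{const}\cdot\frac{\theta(z+\alpha+\varepsilon)\,\theta(z+\alpha+\beta-\varepsilon)}{\theta(z+\alpha)\,\theta(z+\alpha+\beta)},\qquad \varepsilon=\frac\beta N+\delta_t-\delta_{t'} .\tag{19}
$$

The eigenvectors also follow. Write the chain in the spin basis, $\mathbf u_s=\lambda_s\mathbf X_s$ and $\mathbf w_s=\mu_s\mathbf Z_s$, where $\mathbf X|r\rangle=\omega^r|r\rangle$ and $\mathbf Z|r\rangle=|r+1\rangle$. Using the operators (17), take a non-zero column $\Omega$ of $\prod_s\sum_{r=0}^{N-1}(\mathbf u_s(z)/\lambda_s)^r$. The matrix with columns $\prod_s(\mathbf w_s(z)/\mu_s)^{r_s}\Omega$ intertwines the two representations. It therefore diagonalizes the $\mathbf t_{ab}$ of the deformed chain.

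We now prove Proposition 3. For an arbitrary normalization of the $\psi_t$, **define** functions $c^{\mathbf o}_{tt'}(z)$ by (17). We express them through an operator on the spectral curve, deduce that they have no poles, and conclude that they can be made constant.

### 3.1 A quantum Baker–Akhiezer function

Fix a generic $z$, and let $p$ run over $\widetilde C$. By Proposition 2 and section 2.3, the spaces $\ker\mathbf J(p)$ form a vector bundle with local frame $\chi_t(p)\otimes\psi_t$.

*Choice of domain.* Near a point over $A_i$ or $A'_i$, use a rectangular fundamental domain whose last column is $i$. Over $A'_i$, also divide the forms of that column by $x$. Do the same with rows over $B_k$ and $B'_k$. This does not change the nearby solutions of the linear problem. It makes $\ell$ and $L$ regular at $p$, keeps (8) valid, and makes $\det L$ a local equation of $C$. By (13), all the $\Phi_n$ in this domain have the same order at the marked point.

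*The matrix $L$ has corank one everywhere on $C$.* This is clear at smooth points. At a node, the normalized null vector $\Phi$ has the same value on both branches, by (T1). Differentiating $L\Phi=0$ along the two branches gives $\Psi\,(dL)\,\Phi=0$ for every left null vector $\Psi$ and every tangent direction. A corank $r\ge2$ would then force $\det L$ to vanish to order at least $r+1\ge3$, which is impossible at a node.

Let $\Delta_{sn}$ denote the cofactors of $\ell$. At any $p$ there are $s_0,n_0$ with $\Delta^{\rm cl}_{s_0n_0}(p)\ne0$. For $n_0$ we may take any point of the domain at which $\Phi_{n_0}$ has minimal order. By (8), $\Delta_{s_0n_0}$ is invertible near $p$.

*Product vectors.* At a generic nearby point there are $N^{m-1}$ quasi-periodic functions $\varphi$ with $\varphi_{n_0}=1$ and $\varphi_n^N=\Phi_n/\Phi_{n_0}$. For each of them, all the $\ell_s(\varphi)$ are singular by (7).

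By Cramer's rule, a product of null vectors of the $\ell_s(\varphi)$, $s\ne s_0$, is a joint eigenvector of the operators $\Delta_{s_0n_0}^{-1}\Delta_{s_0n}$, with eigenvalues $\varphi_n$. These joint eigenvalues are distinct, so the $N^{m-1}$ products form a basis of $\bigotimes_{s\ne s_0}\mathbb C^N$. Expansion along row $s_0$ shows that $\Delta_{s_0n_0}^{-1}\mathbf J$ is block diagonal in this basis, with blocks $\ell_{s_0}(\varphi)$. Hence
$$\ker\mathbf J(p)=\bigoplus_\varphi\ \bigotimes_s\ker\ell_s(\varphi).\tag{20}$$

For $n,n'\in\mathbb Z^2$, let $\Gamma_{nn'}(p)$ act on the summands of (20) as $\varphi_n/\varphi_{n'}$. This definition involves no choices. For $n,n'$ in the domain,
$$
\Gamma_{nn_0}=\Delta_{s_0n_0}^{-1}\Delta_{s_0n}\big|_{\ker\mathbf J},\qquad
\Gamma_{nn'}=\frac{\Phi_{n_0}}{\Phi_{n'}}\;\Gamma_{nn_0}\,\Gamma_{n'n_0}^{\,N-1}.\tag{21}
$$
The first operator is regular at $p$. So the second is regular at the nodes and over the marked points, and it has at most simple poles, which lie over $D(z+a_{n'})$.

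Moving $n$ or $n'$ by a period multiplies $\Gamma_{nn'}$ by $x^{\pm1}$ or $y^{\pm1}$. Measuring orders on $C$, we conclude that for all $n,n'$ the entries of $\Gamma_{nn'}$ in a regular frame have divisor
$$\ge\ \tfrac1N(\mathfrak d_n-\mathfrak d_{n'})-D(z+a_{n'}).\tag{22}$$

*Matrix elements.* Let $R_{tt'}(p)$ be the entries of $\Gamma_{nn'}$ in the frame $q_t^{-1}\chi_t\otimes\psi_t$. They do not depend on the scales of $\chi_t$ and $\chi^*$.

First take $n,n'$ in the standard domain. By (4), $\Gamma_{nn'}$ transforms under $\mathbb Z_N^2$ by the same conjugations as $\mathsf B_t$ and $\mathsf O$. Therefore $R_{tt'}$ is a rational function on $C$, regular at the nodes. By (22) its divisor is $\ge\mathfrak e-D(z+a_{n'})$, where
$$\mathfrak e=\tfrac1N(\mathfrak d_n-\mathfrak d_{n'})+\mathfrak b_t-\mathfrak b_{t'},\qquad\deg\mathfrak e=0 .$$
If $\mathfrak e$ is not integral, rounding it up gives a divisor of positive degree, and $R_{tt'}=0$ by (T1). Otherwise (T1) gives
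$$
R_{tt'}(p;z)=\rho_{tt'}(z)\,\frac{\theta(z+a_{n'}+p+\varepsilon)}{\theta(z+a_{n'}+p)}\,E(p,\mathfrak e),\qquad \varepsilon=\frac{a_n-a_{n'}}N+\delta_t-\delta_{t'},\tag{23}
$$
with $\rho_{tt'}$ independent of $p$. By (11), multiplication by $x$ or $y$ preserves the form of (23). So this conclusion extends to all $n,n'$.

*Recovery of the local operators.* On each summand of (20), and hence on $\ker\mathbf J$,
$$\Gamma_{s,s+e_1}-\mathbf u_s-\mathbf w_s\Gamma_{s+e_2,\,s+e_1}-\mathbf v_s\Gamma_{s+e_1+e_2,\,s+e_1}=0 .$$
Over $B_k$ the last two terms vanish by (22), so $\Gamma_{s,s+e_1}=\mathbf u_s$ there. Likewise $\Gamma_{s,s+e_2}=\mathbf w_s$ over $A_i$. Taking inverses as well, we get $\Gamma_{nn'}=\mathbf o$ on $\ker\mathbf J$ over $p_{\mathbf o}$, for every local operator.

Return to the regular frame $\chi_t\otimes\psi_t$. This replaces $E(p,\mathfrak e)$ in (23) by $\eta(p)=E(p,\mathfrak e)\,q_{t'}/q_t$, which is independent of $z$ and is finite and non-zero over $p_{\mathbf o}$. Evaluating there and cancelling the theta quotient, we obtain
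$$\rho_{tt'}(z)\,\eta\,\chi_t=c^{\mathbf o}_{tt'}(z)\;\mathsf o\,\chi_{t'} .$$
The vectors $\eta\chi_t$ and $\mathsf o\chi_{t'}$ are non-zero and independent of $z$. Thus either $c^{\mathbf o}_{tt'}\equiv0$, or
$$c^{\mathbf o}_{tt'}(z)=\mathrm{const}\cdot\rho_{tt'}(z).\tag{24}$$

### 3.2 Continuation through the zeros of the $\tau$-functions

Let $\mathcal D\subset\mathbb C^g$ be an irreducible hypersurface and $z_0$ a generic point of it. We show that **near $z_0$ the eigenvectors can be normalized so that all $c^{\mathbf o}_{tt'}(z)$ are holomorphic**. The difficulty is that some centres may have zeros or poles on $\mathcal D$.

By (T3) we can fix a generic $p\in\widetilde C$ at which all the theta functions in (13) and (23) are non-zero for $z=z_0$.

Call a link *singular* if its $\tau$ vanishes on $\mathcal D$. If two links share a plaquette or an endpoint, their theta arguments differ by the difference of two distinct marked points. By (T2), singular links therefore share neither plaquettes nor endpoints, and they can be treated independently. We describe a vertical link. The horizontal case follows by exchanging the roles of $\mathbf u$ and $\mathbf w$.

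*Classical regularization.* Let the link separate the plaquettes $s$ and $s'=s+e_1$. Call $s'$ its *second plaquette*, and mark the quantities there by a prime. By (14), $\tau U$, $UU'$, $W$ and $W'$ are holomorphic and non-zero at $z_0$. Consider
$$
L_s+UL_{s'}=\Phi_s-W\Phi_{s+e_2}-(V+UW')\Phi_{s'+e_2}-UU'\Phi_{s'+e_1}-UV'\Phi_{s'+e_1+e_2}.\tag{25}
$$
This form annihilates (13), whose components are holomorphic and non-zero at $z_0$. All its coefficients other than $V+UW'$ are holomorphic, so $V+UW'$ is holomorphic too.

*Quantum regularization.* The $2\times2$ minors of the rows $s,s'$ of $\ell$ are polynomials in
$$\mathbf w,\quad \mathbf w',\quad \mathbf u',\quad \mathbf u\mathbf u',\quad \mathbf b=\mathbf v+\mathbf u\mathbf w'=\mathbf u\mathbf w'(1+\kappa\mathbf w\mathbf w'^{-1}).\tag{26}$$
Indeed, $\mathbf u$ occurs without $\mathbf u'$ only in the minor on the columns $s',s'+e_2$, and that minor is a multiple of $\mathbf b$.

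Take $\mathbf w,\mathbf w'$ diagonal and holomorphic. The $N$ distinct eigenvalues of $1+\kappa\mathbf w\mathbf w'^{-1}$ have product
$$1-(-\kappa)^N\frac W{W'}=\frac{V+UW'}{UW'},$$
which is divisible by $\tau$. So exactly one of them vanishes at $z_0$, and that one is divisible by $\tau$.

Let $\Pi$ equal $\tau$ on the corresponding eigenspace and 1 on the others. Let $S,S'$ be the cyclic shifts of the two factors, with $S\mathbf w=\omega\mathbf wS$ and $S'\mathbf w'=\omega\mathbf w'S'$. Put
$$\mathbf u=(\tau U)^{1/N}\,S\,\Pi^{-1},\qquad \mathbf u'=(U'/\tau)^{1/N}\,\Pi\,S' .$$
Each shift permutes the eigenspaces of $\mathbf w\mathbf w'^{-1}$ cyclically, so $\mathbf u^N=U$ and $\mathbf u'^N=U'$. The product $SS'$ commutes with $\Pi$, so $\mathbf u\mathbf u'=\mathbf u'\mathbf u$. Off $\mathcal D$ this is therefore a representation with the required centres. In it, all the operators (26) are holomorphic at $z_0$.

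Do this for every singular link, and use the spin basis at the remaining plaquettes. By Laplace expansion, $\mathbf J$ is holomorphic at $z_0$. So is every cofactor $\Delta_{s_0n}$ for which $s_0$ is not a second plaquette. The operators $\mathsf U$ and $\mathsf W$ are holomorphic too, since they contain the singular operators only in products such as $\mathbf u\mathbf u'$.

*An invertible cofactor.* For each singular link, replace the row $L_s$ by (25). The new matrix is holomorphic at $z_0$ and has determinant $F$. At $(p,z_0)$ it thus has corank one, and its right null vector has no zero component.

At $z_0$, the row of a second plaquette is non-zero and is supported on the endpoints of its link. These rows have disjoint supports, so they are linearly independent. Hence the left null vector has a non-zero component at some $s_0$ which is not a second plaquette.

All cofactors along row $s_0$ are then non-zero. They equal $\Delta^{\rm cl}_{s_0n}$, because the rows used in the modification have not been deleted. By (8) and continuity, the $\Delta_{s_0n}$ are invertible at $z_0$. So $\Delta_{s_0n'}^{-1}\Delta_{s_0n}$, which restricts to $\Gamma_{nn'}$, is holomorphic there.

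*A holomorphic eigenbasis.* The spectrum is simple and independent of $z$. The spectral projectors are therefore fixed polynomials in the $\mathbf t_{ab}$, and are holomorphic at $z_0$. In the range of each projector choose a non-zero holomorphic vector fixed by $\mathsf U$, and apply the powers of $\mathsf W$ to it. This gives a holomorphic frame of $\mathcal H$ in which $\mathsf U$, $\mathsf W$ and $\mathbf J$ are constant.

In this frame the $R_{tt'}(p;z)$ are holomorphic at $z_0$. By (23) and (24), so are the $c^{\mathbf o}_{tt'}(z)$, as claimed.

### 3.3 Constancy of the coefficients

For a closed sequence of eigenvalues $t_0,t_1,\dots,t_r=t_0$ and local operators $\mathbf o_1,\dots,\mathbf o_r$, put
$$\mathcal C(z)=\prod_{\nu=1}^r c^{\mathbf o_\nu}_{t_{\nu-1}t_\nu}(z).$$
This product depends neither on the normalization of the eigenvectors nor on the realization of the representation. It is a single-valued holomorphic function outside the zero sets of finitely many theta functions. By section 3.2 it extends holomorphically outside a set of codimension two, and so it is entire.

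*Type (a).* Let $\mathcal B$ be the period matrix and $l\in\mathbb Z^g$. The shift $z\to z+l$ changes nothing. The shift $z\to z+\mathcal Bl$ multiplies $\mathbf o^N$ by $e^{-2\pi i\,l\cdot\beta}$, so it is realized by
$$\mathbf o\to e^{-2\pi i\,l\cdot\beta/N}\,\mathbf o .$$
The factor of $\mathbf u_s$ depends only on the column, and that of $\mathbf w_s$ only on the row. By (11), both sets of factors have product 1. The homogeneity noted after (3) shows that $\mathbf J$, $\mathsf U$, $\mathsf W$ and the eigenvectors are unchanged.

The theta quotient in (17) is multiplied by $e^{-2\pi i\,l\cdot(\beta/N+\delta_t-\delta_{t'})}$. Thus $c^{\mathbf o}_{tt'}$ is multiplied by $e^{2\pi i\,l\cdot(\delta_t-\delta_{t'})}$, and these factors cancel in $\mathcal C$. So $\mathcal C$ is holomorphic on the Jacobian, and hence constant.

*Type (b).* Here $\mathcal C$ is holomorphic in $f\in(\mathbb C^*)^g$. Let one $f_j$ tend to $0$ or $\infty$, with the others generic. By (10), all the theta quotients in (14) and (17) extend holomorphically with non-zero values. The spin representation and the spectral projectors extend as well. Thus $\mathcal C$ extends to $(\mathbb P^1)^g$ outside codimension two, and it is again constant.

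To finish, draw an arrow $t\to t'$ labelled by $\mathbf o$ whenever $\mathbf o_{tt'}\not\equiv0$. The operators $\bar{\mathbf o}$ act irreducibly on $\mathcal H'$, so this graph is strongly connected.

Fix a generic $z_*$. For generic $z$, the ratios $c^{\mathbf o}_{tt'}(z)/c^{\mathbf o}_{tt'}(z_*)$ on the arrows are non-zero and have product 1 along every directed closed path. They are therefore of the form $\sigma_t/\sigma_{t'}$, and a rescaling of the $\psi_t$ removes them. This proves (17) for generic $z$.

The right-hand side of (17) is continuous on the admissible set. Hence the Weyl relations, the values (14) and the constant form of $\mathsf U,\mathsf W,\mathbf J$ persist for every admissible $z$. A representation of dimension $N^m$ with these centres is the irreducible one. Proposition 3 follows. $\square$

## 4. Conclusion

The isospectral family of the BS chain has an explicit operator solution. Each form factor of a local Weyl operator depends on the classical background through one theta quotient. The eigenstates enter this quotient only through the Abel sums of their Baxter zeros. The same formula holds for smooth spectral curves and for any number of layers, and its proof needs no separation of variables.

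We have not evaluated the constants $c^{\mathbf o}_{tt'}$ in closed form. They are fixed by any one generic member of the family, and in the soliton case they are the form factors of the undeformed chain. We have also assumed distinct marked points and a non-degenerate curve. In particular, the strictly homogeneous chain is a limit of the chains treated here, and we make no claim about that limit.

## Appendix. Proof of Proposition 2

**Simple spectrum for some chain.** Take generic parameters and multiply $\mathbf w_{(i,k)}$, and with it $\mathbf v_{(i,k)}$, by $\Lambda^{-i}$. As $\Lambda\to\infty$, the leading terms of $\mathbf J_{ab}$ have their upward steps in the columns $0,\dots,b-1$.

Row $k$ of the torus is then filled from the points $(i,k-1)$ with $i<b$ and $(i,k)$ with $i\ge b$. Either all these points keep their column or all move to the right. So the rescaled $\mathbf t_{ab}$ tends, up to sign, to
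$$
e_a(\boldsymbol\xi_{b,0},\dots,\boldsymbol\xi_{b,Q-1})\prod_{i<b}\Big(\mathsf W^{-1}\prod_k\mathbf w_{(i,k)}\Big),
$$
where $e_a$ is the elementary symmetric polynomial and
$$
\boldsymbol\xi_{b,k}=\mathsf U^{-1}\prod_{i<b}\kappa_{(i,k-1)}\mathbf u_{(i,k-1)}\prod_{i\ge b}\mathbf u_{(i,k)} .
$$
For each $b$ the numbers $\boldsymbol\xi_{b,k}^N$ are distinct. A joint eigenvalue of the limits therefore determines the value of every $\boldsymbol\xi_{b,k}$ and of every $\mathsf W^{-1}\prod_k\mathbf w_{(i,k)}$. Through $\boldsymbol\xi_{i+1,k}\boldsymbol\xi_{i,k}^{-1}$ it also determines every $\mathbf u_{(i,k-1)}\mathbf u_{(i,k)}^{-1}$.

These monomials have simple joint spectrum on the subspace $\mathsf W=1$, which is a copy of $\mathcal H'$. So chains with simple spectrum form a non-empty open set.

**Simple spectrum for every non-degenerate chain.** The map $t\mapsto\det\mathsf B_t$ is finite, so its regular values form a Zariski open set over which it is a covering. The non-degenerate chains thus form a Zariski open subset of the parameter space $(\mathbb C^*)^{3m}$. If non-empty, this subset is connected and dense.

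On it the eigenvalues move continuously within the covering, so their multiplicities are locally constant. They equal 1 somewhere, and hence everywhere.

**Generic curves.** For type (a), non-degeneracy is generic by Sard's theorem.

For type (b), start from the union of lines
$$F_0=\prod_{k=0}^{Q-1}(1-X/X_k)\prod_{i=0}^{M-1}(1-Y/Y_i),\qquad X_k=\Lambda^{Nk},\quad Y_i=\Lambda^{Ni}.$$
Its coefficients are $\pm\Lambda^{Nh(a,b)}(1+o(1))$, where $h(a,b)=-\frac12a(a-1)-\frac12b(b-1)$.

The coefficient of $X^aY^b$ in $\det\mathsf B_t$ is $\pm t_{ab}^N$ plus multiples of other products of $N$ coefficients whose indices have mean $(a,b)$. Substitute $t_{ab}=\Lambda^{h(a,b)}\hat t_{ab}$. Since $h$ is strictly concave, (9) tends to the system $\hat t_{ab}^{\,N}=\pm1$.

This system has $N^\nu$ simple solutions, where $\nu=(M+1)(Q+1)-1$. They persist for large $\Lambda$, and by Bézout's theorem there are no others. So $F_0$ is non-degenerate for large $\Lambda$.

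Now consider the rational curves
$$
X=X_0+p+\sum_{i=1}^{M-1}\frac{\epsilon'}{p-\epsilon/(Y_i-Y_0)},\qquad
Y=Y_0+\frac\epsilon p+\sum_{k=1}^{Q-1}\frac{\epsilon'}{p-(X_k-X_0)} .
$$
As $\epsilon'\to0$, they tend to the union of the conic $(X-X_0)(Y-Y_0)=\epsilon$ with the lines $X=X_k$ and $Y=Y_i$ for $i,k\ge1$. As $\epsilon\to0$, this union tends to $F_0=0$.

Non-degeneracy thus holds for some pair of rational functions of degrees $M$ and $Q$. It is a Zariski open condition, invariant under rescaling of $X$ and $Y$, so it holds for a generic pair. By the classical fact that a generic rational curve in $\mathbb P^1\times\mathbb P^1$ is nodal, a generic pair is of type (b). $\square$
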